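\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cont}{cont}

\title{Exceptional points for spherical densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction and notation}

\subsection{The problem}
A set $S\subset\R^n$ is {\em nontrivial} if both $S$ and its complement have positive measure. Let $\sigma_{p,r}$ be the uniform probability measure on the sphere with center $p$ and radius $r$. We say that $p$ is {\em spherically $\delta$-exceptional} for $S$ if
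\[
\delta\le\liminf_{r\to0}\sigma_{p,r}(S)\le\limsup_{r\to0}\sigma_{p,r}(S)\le1-\delta,
\]
and we write $E_\delta(S)$ for the set of these points. Our subject is the statement
\[
\mathcal S_n(\delta):\ E_\delta(S)\ \text{\bf is nonempty for every nontrivial}\ S\subset\R^n.
\]

With balls in place of spheres one obtains the usual $\delta$-exceptional points for Lebesgue's density theorem. The spherical condition is stronger: it controls balls, arbitrarily thin shells, and all other rotation invariant averages near $p$ at once.

The classical problem on the line is a special case of the problem for $n=3$. Indeed, by the theorem of Archimedes, for $S\subset\R$ we have
\begin{equation}\label{arch}
\sigma_{p,r}(S\times\R^2)=\frac{|S\cap(p_1-r,p_1+r)|}{2r}.
\end{equation}

\subsection{Earlier work}
Kolyada \cite{Ko} found a $1/4$-exceptional point for every nontrivial subset of the line, and Szenes \cite{Sz} raised the constant to $0.2629$. The value conjectured in \cite{Sz} was ruled out by Cs\"ornyei, Grahl and O'Neil \cite{CGO}. Kurka \cite{Ku} then showed that the optimal constant is the real root $0.268486\ldots$ of $8\delta^3+8\delta^2+\delta=1$. By \eqref{arch}, these are results on $\mathcal S_3(\delta)$ for sets depending on one coordinate.

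For balls in $\R^n$, a theorem of Lahti \cite{La} implies that the $\delta$-exceptional points have positive $(n-1)$-dimensional measure, for some $\delta=\delta(n)>0$.

Spheres present two additional difficulties. A null set may contain many spheres, and a set of positive density may avoid a given distance altogether. The first phenomenon is well understood. Mitsis \cite{Mi} proved that, for $n\ge3$, spheres whose centers form a set of dimension greater than $1$ cover a set of positive measure; see also Oberlin \cite{Ob}. On the other hand, Talagrand \cite{Ta} found a planar null set containing a circle about every point of a line.

\subsection{Results, and plan of the paper}
Since Kurka's constant cannot be increased, we strengthen the conclusion of the theorem of \cite{Sz} instead. We pass to arbitrary sets in space, control every single sphere, and obtain nearly a hypersurface of exceptional points.

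\begin{theorem}\label{main}
For every $\eps>0$ there is a $\delta>0$ such that, for all $n\ge3$ and all nontrivial $S\subset\R^n$,
\[ \dim_H E_\delta(S)\ge n-1-\eps. \]
In particular, there is an absolute constant $\delta>0$ for which $\mathcal S_n(\delta)$ holds for all $n\ge3$.
\end{theorem}

The range of $n$ is optimal, and $\eps$ cannot be omitted.

\begin{theorem}\label{sharp}
{\rm(a)} For $n\le2$ there is a nontrivial $S\subset\R^n$ with $E_\delta(S)=\emptyset$ for all $\delta>0$.

{\rm(b)} For every $n\ge3$ and $\delta>0$ there is a nontrivial $S\subset\R^n$ with $\dim_HE_\delta(S)<n-1$.
\end{theorem}

We do not determine the best $\delta$ in Theorem \ref{main}; see Remark \ref{last}.

Theorem \ref{sharp} is proved in \S1. In \S2 we construct points which are exceptional for Gaussian averages and avoid a prescribed system of small sets. In \S3 we show that a large family of spheres lying almost in $S$ cannot cross a large family lying almost in its complement. Theorem \ref{main} is proved in \S4.

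{\sc Notation and conventions}: The sets $S$ and $F$ are always Borel. We write $|A|$ for Lebesgue measure, $\lambda(A|B)=|A\cap B|/|B|$, and $B(x,r)$ for an open ball. Hausdorff measure and content are denoted by $\HH^\alpha$ and $\HH^\alpha_\infty$. We put $\ell_j=2^{-j}$, assume $0<\eps\le1/4$, and set $\alpha=n-1-\eps$. The relation $X\lesssim Y$ means $X\le CY$.

\section{Counterexamples}

A {\em shell} about $x$ is a set $\{y;\ a\le|y-x|<b\}$ with $0\le a<b$. Let $\Sigma(S,\delta,\rho)$ be the compact set of those $x$, $|x|\le1/\rho$, for which $\lambda(S|A)\in[\delta,1-\delta]$ for every shell $A$ about $x$ with $b\le\rho$. Then
\[ E_{2\delta}(S)\subset\bigcup_j\Sigma(S,\delta,1/j). \]

Sets modulo null sets form a complete metric space under local $L^1$ convergence. Finite unions of dyadic cubes are dense in it. The relative measure of $S$ in a translate of a fixed shell is jointly continuous in $S$ and the translation. Hence, for open $O$, the condition $\Sigma(S,\delta,\rho)\subset O$ is open in $S$.

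Fix $\delta,\rho$ and a finite union $S_0$ of dyadic cubes. By Baire's theorem, it suffices to approximate $S_0$ by sets $S$ with $\Sigma(S,\delta,\rho)=\emptyset$ in case (a), and with $\HH^\beta_\infty(\Sigma(S,\delta,\rho))$ arbitrarily small in case (b), where $\beta=\beta(n,\delta)<n-1$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $n=2$. We first recall how to obtain a set of Talagrand's type. By Besicovitch's theorem, some compact null set contains a segment $\{(X,aX+b(a));\ |X|\le2\}$ for each $|a|\le1$. Apply $(X,Y)\mapsto(X,1+\eta Y)$ with $\eta$ small, and take the preimage under $(x,y)\mapsto(x,x^2+y^2)$. The result is a compact null set containing a circle of radius close to $1$ about each point $(\eta a/2,0)$. Finitely many similar copies form a compact null set $N$ which contains a circle of radius in $[\rho/4,\rho/2]$ about every point of $\partial S_0$.

Put
\[ D=\{y;\ \dist(y,N)\le\tau,\ \dist(y,\partial S_0)\ge2d\},\qquad S=S_0\cup D, \]
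choosing first $d$ and then $\tau$ small. Every point of $\partial S_0$ has a shell which lies in $D$ up to a proportion $O(\sqrt d)$. Since $|D|\to0$ as $\tau\to0$, the relative measure of $S$ in a disc of radius $d$ about a point of $D$ is close to $0$ or $1$. Near any other point $\one_S$ is constant. Thus $\Sigma(S,\delta,\rho)=\emptyset$.

For $n=1$, use a finite set $N$ disjoint from $\partial S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $D=\{1/6\le|x|\le1/6+\tau,\ x_n\le-d\}$. If first $d$ and then $\tau$ are small, the set $\{x_n<0\}\setminus D$ has relative measure less than $\delta/2$ in the shell $1/6\le|x|<1/6+\tau$, and greater than $1-\delta/2$ in every ball $B(y,d)$, $y\in D$. These test sets lie in $B(0,1/3)$. Take a large odd integer $N=N(n,\delta)$, and $\beta\in(n-2,n-1)$ with $N^\beta>N^{n-1}-1$.

Write $S_0$ as a union of equal dyadic cubes. Fix a neighborhood of their $(n-2)$-dimensional faces with small $\beta$-content. Cover the rest of $\partial S_0$ by very small, equal, nonoverlapping $(n-1)$-cubes in $\partial S_0$, which form the first generation. Given a cube of side $s$, do the following:
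\begin{itemize}
\item remove from $S_0$ a copy of $sD$, placed at the center of the cube on the side of $S_0$;
\item divide the cube into $N^{n-1}$ equal cubes, and pass all but the central one to the next generation.
\end{itemize}
Stop after $J$ generations, and call the resulting set $S$.

For large $N$, the test sets of one copy meet no other copy of the same or an earlier generation. Later copies lie within $s/N$ of $\partial S_0$, so they change the relative measures by $O(1/N)$. Hence $\Sigma(S,\delta,\rho)$ misses all the copies and all the central cubes. It is therefore covered by the chosen neighborhood and a set of $\beta$-content $O((N^{n-1}-1)^JN^{-\beta J})$, which tends to $0$ as $J\to\infty$.
\end{proof}

\section{A Gaussian version of the problem}

In this section, implied constants are absolute. Let $P_tg(x)=\mathbb E\,g(x+\sqrt t\,G)$, where $G$ is a standard Gaussian vector. Fix $F\subset\R^n$ and put $u_t=P_t\one_F$. The Cauchy--Schwarz inequality gives
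\begin{equation}\label{harn}
|\nabla u_t|\le t^{-1/2},\qquad (P_tg(x))^2\le e^{|x-y|^2/t}P_t(g^2)(y).
\end{equation}
The second estimate is the simplest case of Wang's Harnack inequality \cite{Wa}.

To localize without losing constants that depend on $n$, we use weights.

\begin{definition}
An {\em $\ell$-weight} is a positive probability density $w$ such that $\log w$ is $1/\ell$-Lipschitz and $P_tw\le e^{t/\ell^2}w$ for all $t>0$. We write $w(A)=\int_Aw$.
\end{definition}

A multiple of $e^{-|x|}$ is a $1$-weight. For a $1$-weight $w$, set $N(t)=\int u_t(1-u_t)w$. For every positive integer $k$,
\begin{equation}\label{KO}
N(t)\le ke^tN(T),\qquad\text{where }T=t\Big(1-\cos\frac\pi{2k}\Big).
\end{equation}
This is the rotation argument of Kindler and O'Donnell \cite{KO}. Let $G'$ be an independent copy of $G$, and consider $\one_F(x+\sqrt t\,(G\cos\theta+G'\sin\theta))$. Its values at $\theta=0$ and $\theta=\pi/2$ differ with probability $2u_t(1-u_t)(x)$. Its values at two angles $\pi/2k$ apart differ with probability $2P_{t-T}[u_T(1-u_T)](x)$. Now use the union bound and integrate against $w$.

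\begin{lemma}\label{family}
Every $1$-weight $w$ satisfies
\begin{equation}\label{energy}
\int_0^1\!\!\int|\nabla u_t|^2w\,dx\,dt\le1.
\end{equation}
Moreover, there is an absolute constant $C_1$ with the following property. If $N(T)\ge C_1T$, then there are functions $\psi_t\in H^1(\R^n)$, $0<t<T$, vanishing outside $\{1/8\le u_t\le7/8\}$, such that
\begin{gather*}
\psi_t^2\le w,\qquad \int_0^T\psi_t^2\,\frac{dt}t\le w,\\
M:=\int_0^T\|\psi_t\|_2^2\,\frac{dt}t\gtrsim N(T),\qquad
\int_0^T\|\nabla\psi_t\|_2^2\,dt\le(C_1-1)M.
\end{gather*}
\end{lemma}

\begin{proof}
Take a smooth function $0\le\chi\le1$, supported in $[1/8,7/8]$ and equal to $1$ on $[1/4,3/4]$. Put
\[
\phi_t=\sqrt w\,\exp\Big(-\int_t^T\chi(u_s)^2\frac{ds}s\Big),\qquad\psi_t=\chi(u_t)\phi_t.
\]
Since $\partial_t\phi_t^2=2\psi_t^2/t$, the two pointwise bounds hold. Let
\[ I=\int_0^T\|\phi_t\nabla u_t\|_2^2\,dt,\qquad J=\int_0^T\|\nabla\phi_t\|_2^2\,dt. \]
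As $\phi_t\le\phi_s$ for $t\le s$, \eqref{harn} gives $|\nabla\phi_t|\le\frac12\sqrt w+C\int_t^T\psi_ss^{-3/2}ds$. By Hardy's inequality, $J\lesssim T+M$.

Let $\Theta$ be smooth with $\Theta(0)=\Theta(1)=0$. Integration by parts yields
\[
\frac d{dt}\int\Theta(u_t)\phi_t^2=\int\Big(-\frac12\Theta''(u_t)|\nabla u_t|^2\phi_t^2-\Theta'(u_t)\phi_t\nabla u_t\cdot\nabla\phi_t+\frac2t\Theta(u_t)\psi_t^2\Big),
\]
and $\int\Theta(u_t)\phi_t^2\to0$ as $t\to0$. We integrate over $(t_1,T)$ and let $t_1\to0$.

The choice $\Theta(u)=u(1-u)$ gives $I\le2N(T)+J$. The same computation with $\chi=0$ and $T=1$ proves \eqref{energy}.

Next choose $\Theta\ge u(1-u)$ concave, and linear on $[0,1/4]$ and on $[3/4,1]$. Using $|\nabla u_t|^2\le1/t$, we get $N(T)\lesssim M+\sqrt{IJ}$, and hence $N(T)\lesssim M+T$. If $C_1$ is large, it follows that $T\le N(T)\lesssim M$. Finally, $\int_0^T\|\nabla\psi_t\|_2^2\,dt\lesssim I+J\lesssim M$.
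\end{proof}

The next lemma turns one such function into a new weight. Put $L=2C_1+2$, let $m(t)$ be the least integer with $\ell_{m(t)}\le\sqrt t/(L+1)$, and set $R_t=\int_0^\infty e^{-s}P_{st}\,ds$.

\begin{lemma}\label{convert}
Let $V\ge0$ be locally integrable, and suppose that a nonzero $\psi\in H^1$ satisfies
\begin{equation}\label{ray}
t\int|\nabla\psi|^2+\int V\psi^2\le C_1\int\psi^2.
\end{equation}
Then there are a nonempty bounded set $A\subset\{V\le4C_1\}$ and an $\ell_{m(t)}$-weight $w'$ such that $\int\dist(\cdot,A)\,w'\lesssim\sqrt t$, and such that $\int Hw'\lesssim1$ whenever $H\ge0$ and $R_tH\le V$.
\end{lemma}

\begin{proof}
By scaling, it is enough to take $t=1$ and construct a $1/(L+1)$-weight. On a large ball $\Omega$, the minimum $\Lambda$ of $\int(|\nabla\phi|^2+V\phi^2)$ over $\phi\in H_0^1(\Omega)$ with $\|\phi\|_2=1$ is at most $2C_1$. Let $\phi\ge0$ be a minimizer, extended by zero.

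Comparison with $(\phi-a\zeta)_+$, where $\zeta\ge0$ is a test function and $a\downarrow0$, shows that $-\Delta\phi\le\Lambda\phi$ on $\R^n$. Thus, outside a null set, $\phi\le e^{\Lambda s/2}P_s\phi$ for all $s$. Let $A$ be $\Omega\cap\{V\le4C_1\}$ minus this null set. Then $\int_A\phi^2\ge1/2$.

Let $x\in A$, $d=|x-y|$ and $d<s<d+1$. By \eqref{harn},
\[ \phi(x)^2\le e^{(\Lambda+1)s}P_s(\phi^2)(y)\le e^{L(d+1)}e^{-s}P_s(\phi^2)(y). \]
Integrating in $s$, we see that $w_0(y)=\sup_{x\in A}\phi(x)^2e^{-(L+1)|x-y|}$ satisfies
\[ \phi^2\one_A\le w_0\le e^{L-\dist(\cdot,A)}R_1(\phi^2). \]
Also, $\log w_0$ is $(L+1)$-Lipschitz.

Put $\beta=(L+1)^2$, and let $w'$ be $\int_0^\infty e^{-\beta s}P_sw_0\,ds$, normalized to have integral $1$. This is a $1/(L+1)$-weight, and $w'\lesssim R_1(\phi^2)$. Hence $\int Hw'\lesssim\int V\phi^2\le2C_1$.

For bounded $g$, integration by parts gives $\frac d{ds}\int(P_sg)^2w_0\le\frac\beta4\int(P_sg)^2w_0$. Applying this to truncations of $\dist(\cdot,A)$, we obtain $\int\dist(\cdot,A)P_sw_0\lesssim e^{\beta s/8}$. The remaining assertion follows.
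\end{proof}

If $1/8\le u_t\le7/8$ on $A$, then Markov's inequality and \eqref{harn} show that $\int u_t(1-u_t)w'\ge2c_0$, with an absolute constant $c_0>0$. Put $C_0=4(L+1)^2$.

\begin{definition}
An $\ell$-weight $w$ is {\em balanced} for $F$ if $\int u_t(1-u_t)w\ge c_0$ for some $t\in[\ell^2,C_0\ell^2]$.
\end{definition}

\begin{remark}\label{start}
After a dilation, every nontrivial set has a balanced $1$-weight, even with $2c_0$ in place of $c_0$. Indeed, start from any $1$-weight. Since $N(1)>0$, \eqref{KO} with $t=1$ and large $k$ gives $N(T)\ge C_1T$. By Lemma \ref{family}, some $\psi_t\ne0$ satisfies \eqref{ray} with $V=5C_1\one_{\{u_t\notin[1/8,7/8]\}}$. Now apply Lemma \ref{convert}.
\end{remark}

Gaussian densities rarely recover once they are very small. We prove this with a reverse martingale, an idea going back to Rota \cite{Ro}.

\begin{lemma}\label{history}
Let $Y_a(F)$ be the set of $x$ such that $u_s(x)<a$ and $u_t(x)>1/9$ for some $0<t<s\le C_0$. Then $w(Y_a(F))\lesssim\sqrt a$ for every $1$-weight $w$.
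\end{lemma}

\begin{proof}
Let $X_\tau$ be Brownian motion with initial density $w$, and let $q_\tau=P_\tau(w\one_F)/P_\tau w$. Then $q_\tau(X_\tau)=\mathbb P(X_0\in F\mid X_s,\ s\ge\tau)$ is a continuous reverse martingale.

For $\tau\le C_0$, Gaussian concentration for the Lipschitz function $\log w$ gives $P_\tau(w^2)\lesssim(P_\tau w)^2$ and $P_\tau w\cdot P_\tau(1/w)\lesssim1$. By Cauchy--Schwarz, $q_\tau\lesssim\sqrt{u_\tau}$ and $u_\tau\lesssim\sqrt{q_\tau}$.

Condition on $X_0=x\in Y_a(F)$, and take $s,t$ as in the statement. Since $\mathbb E\,u_{\tau/2}(X_{\tau/2})=u_\tau(x)$, with probability at least $1/36$ we have both $u_{s/2}(X_{s/2})\le36a$ and $u_{t/2}(X_{t/2})\ge1/18$. On this event the martingale rises from $O(\sqrt a)$ to a positive absolute constant. By optional stopping, the unconditional probability of such a rise is $O(\sqrt a)$.
\end{proof}

We can now construct exceptional points. The bookkeeping of the forbidden sets is in the spirit of Peres and Schlag \cite{PS}.

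\begin{prop}\label{engine}
There are $\eta,c_\eps,K>0$, depending only on $\eps$, with the following property. Suppose that $F$ has a balanced $1$-weight. Let $B_{kj}$, $0\le k\le j$, be Borel sets such that
\begin{equation}\label{small}
\sum_{m\le k\le j}2^{(1+\eps)(j-k)}w(B_{kj})\le\eta\qquad\text{for all $m\ge0$ and all $\ell_m$-weights $w$.}
\end{equation}
Then the points $p$ satisfying the following conditions do not form an $\HH^\alpha$-null set:
\begin{enumerate}
\item[(i)] $c_\eps\le u_s(p)\le1-c_\eps$ for $0<s\le1$;
\item[(ii)] $B(p,K\ell_j)\not\subset B_{kj}$ for all $k\le j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be the reciprocal of a large integer depending on $\eps$, and put $\eta=\theta^4$, $K=3\theta^{-2}$.

Given an $\HH^\alpha$-null set, cover it by balls of dyadic radii $\ell_j$ with $\sum\ell_j^\alpha$ very small. Add each ball, enlarged $K+1$ times, to the corresponding $B_{0j}$. In a given dimension all $1$-weights are uniformly bounded, so \eqref{small} still holds with $2\eta$. It is thus enough to find one point $p$ under this weaker hypothesis.

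Put
\[ H_m=\sum_{k<m\le j}2^{(1+\eps)(j-m)}\one_{B_{kj}}. \]
We construct triples $(m,w,A)$ in which $w$ is a balanced $\ell_m$-weight and
\[ \int\dist(\cdot,A)\,w\lesssim\ell_m,\qquad\int H_mw\le\theta^2. \]
The first triple consists of $m=0$, the given weight, and $A=\R^n$.

Given a triple, take $\ell_m$ as the unit of length. By \eqref{KO} with $k=1/\theta$, there is a $T$ comparable to $\theta^2$ with $N(T)\gtrsim\theta$. So Lemma \ref{family} applies, and $M\gtrsim\theta$. Let
\[
Z=\{\dist(\cdot,A)>\theta^{-2}\}\cup Y_{\theta^4}(F)\cup Y_{\theta^4}(\R^n\setminus F)\cup\bigcup_{j\ge m,\ k\le j}B_{kj}.
\]
Then $w(Z)\lesssim\theta^2$. For $t<T$ define
\[
V_t=5C_1\big(\one_Z+\one_{\{u_t\notin[1/8,7/8]\}}\big)+\theta^{-2-\eps/2}R_tH_{m(t)}.
\]
We have $R_tw\le2w$. Each value $m'$ of $m(t)$ is taken on a set of bounded $dt/t$-measure, and satisfies $2^{m-m'}\lesssim\theta$. Summing over these values,
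\[
\sum_{m'}H_{m'}\lesssim\theta^{1+\eps}H_m+\sum_{m\le k\le j}2^{(1+\eps)(j-k)}\one_{B_{kj}}.
\]
The pointwise bounds of Lemma \ref{family} now give
\[
\int_0^T\!\!\int V_t\psi_t^2\,dx\,\frac{dt}t\lesssim\theta^2+\theta^{-2-\eps/2}(\theta^{3+\eps}+\theta^4)\lesssim\theta^{1+\eps/2}.
\]
For small $\theta$ the left side is at most $M$. Hence some $\psi_t\ne0$ satisfies \eqref{ray} with $V=V_t$. Lemma \ref{convert} provides the next triple $(m(t),w',A')$, since $\int H_{m(t)}w'\lesssim\theta^{2+\eps/2}$. The set $A'$ is disjoint from $Z$, and $1/8\le u_t\le7/8$ on it.

Return to the original units. We have obtained triples $(m_i,w_i,A_i)$ with $m_i$ strictly increasing, and times $t_i\in[\ell_{m_i}^2,C_0\ell_{m_i}^2]$. The set $A_{i+1}$ lies within $\theta^{-2}\ell_{m_i}$ of $A_i$ and misses all $B_{kj}$ with $j\ge m_i$. On it, $\theta^4\le u_s\le1-\theta^4$ for $t_{i+1}\le s\le t_i$.

The compact sets $\{\dist(\cdot,A_i)\le2\theta^{-2}\ell_{m_i}\}$, $i\ge1$, decrease; let $p$ be a common point. For each $i$, the ball $B(p,K\ell_{m_{i+1}})$ meets $A_{i+1}$. This gives (ii) for $m_i\le j<m_{i+1}$. By \eqref{harn}, it also gives (i) for $t_{i+1}\le s\le t_i$, with $c_\eps=\theta^8e^{-K^2}$.
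\end{proof}

\section{Families of spheres}

Here $n\ge3$ is fixed, and implied constants may depend on $n$ and $\eps$. Put $R=10n$. We identify a sphere with the pair $z=(x,r)$.

Let $Q$ be a half-open dyadic cube of side $\ell$. The {\em spheres of $Q$} are those with $x\in Q$ and $R\ell\le r<2R\ell$. They lie in the concentric ball $B'_Q$ of radius $3R\ell$. Let $B_Q$ be the concentric ball of radius $6R\ell$. We write
\[
\cont_Q(Y)=\ell^{-\alpha}\HH^\alpha_\infty(Y),\qquad\|y\|_*=\sup_D\frac1{|D|}\sum_{Q\subset D}y_Q|Q|,
\]
where $y=(y_Q)$ is a family of nonnegative numbers and $D$ runs over dyadic cubes. In this language Proposition \ref{engine} reads as follows.

\begin{cor}\label{avoid}
There are $\eta',c'>0$, depending on $n$ and $\eps$, with the following property. Suppose that $F$ has a balanced $1$-weight, and that sets $Y_Q\subset B_Q$, given for cubes of side at most $1$, satisfy $\|\cont_Q(Y_Q)\|_*\le\eta'$. Then the points $p\notin\bigcup Y_Q$ such that
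\begin{equation}\label{ball}
c'\le\lambda(F|B(p,\rho))\le1-c'\qquad(0<\rho\le1)
\end{equation}
do not form an $\HH^\alpha$-null set.
\end{cor}

\begin{proof}
For $Q$ of side $\ell_k$, cover $Y_Q$ by balls meeting $B_Q$, of radii $\ell_j\le\ell_k$, with $\sum\ell_j^\alpha\lesssim(\cont_Q(Y_Q)+\eta'2^{-k})\ell_k^\alpha$. Put each ball, enlarged $K+1$ times, into $B_{kj}$. Near a cube $D$ of side $\ell_m$, an $\ell_m$-weight $w$ is comparable to $w(D)/|D|$. Since $2^{(1+\eps)(j-k)}\ell_j^n=\ell_k^{1+\eps}\ell_j^\alpha$, the sum in \eqref{small} is $O(\eta')$. Finally, (i) with $\sqrt s$ a small multiple of $\rho$ implies \eqref{ball}.
\end{proof}

A measure $\nu$ on the spheres of $Q$ is {\em admissible} if $\nu\{x\in B(y,\rho\ell)\}\le\rho^\alpha$ for all $y$ and $\rho$. Its mass $|\nu|$ is then bounded. We put $\mu_\nu=\int\sigma_z\,d\nu(z)$.

By Frostman's lemma for analytic sets and measurable selection, a Borel family of spheres of $Q$ whose centers form the set $Y$ carries an admissible measure with $|\nu|\gtrsim\cont_Q(Y)$.

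The following lemma adds a little smoothness to $L^2$ bounds of the kind used in \cite{Mi,Ob}. The idea of controlling tangencies through triples comes from Marstrand \cite{Ma}.

\begin{lemma}\label{smooth}
There is a $\kappa=\kappa(n)\in(0,1/2]$ such that $\|\mu_\nu\|_{H^\kappa}^2\lesssim|\nu|$ for every admissible measure on the spheres of a unit cube.
\end{lemma}

\begin{proof}
We only use that, for $\rho\le1$, the spheres centered in a ball of radius $\rho$ have mass at most $\rho^{7/4}$.

The density of $\sigma_{0,r}*\sigma_{0,r'}$ at distance $d$ from the origin is
\[
\Gamma(d,r,r')=c_n\frac{\big[((r+r')^2-d^2)(d^2-(r-r')^2)\big]^{(n-3)/2}}{(d\,r\,r')^{n-2}}
\]
if $|r-r'|<d<r+r'$, and zero otherwise. Thus the autocorrelation of $\mu_\nu$ has density
\[ k(y)=\iint\Gamma(|x-x'-y|,r,r')\,d\nu\,d\nu. \]
As $\Gamma\lesssim1/d$, we have $k\lesssim|\nu|$, whence $\|\mu_\nu\|_2^2\lesssim|\nu|$. It suffices to prove $|k(y)-k(0)|\lesssim|\nu||y|^c$ with $c=c(n)>0$, since the same bound then holds for $\|\mu_\nu-\mu_\nu(\cdot+y)\|_2^2$.

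Let $d=|x-x'|$, and let $\mathcal T$ be the set of pairs of spheres with $\big|d-|r-r'|\big|\le\theta$, where $\theta$ is small. We claim that
\begin{equation}\label{tang}
(\nu\times\nu)(\mathcal T)\lesssim|\nu|\theta^{1/24}\qquad\text{if }n=3.
\end{equation}
Writing $\mathcal T_z$ for the sections of $\mathcal T$, H\"older's inequality gives
\[
(\nu\times\nu)(\mathcal T)^3\le|\nu|^2\iiint\nu(\mathcal T_{z_1}\cap\mathcal T_{z_2}\cap\mathcal T_{z_3})\,d\nu(z_1)\,d\nu(z_2)\,d\nu(z_3).
\]
Put $\rho=\theta^{1/4}$. The triples in which $x_2$ is within $\rho$ of $x_1$, or $x_3$ is within $\rho$ of the line $x_1x_2$, have mass $O(|\nu|^2\rho^{3/4})$.

Fix any other triple, and let $q(x,r)=|x|^2-r^2$. A sphere $z$ in all three sections satisfies $|q(z-z_i)|\lesssim\theta$. The differences $q(z-z_i)-q(z-z_1)$, $i=2,3$, are affine in $z$. Their gradients are bounded and span an area $\gtrsim\rho^2$. So $z$ lies within $O(\omega)$ of a fixed $2$-plane $\Pi\subset\R^4$, where $\omega=\theta/\rho^2=\theta^{1/2}$.

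The plane $\Pi$ contains a direction along which $r$ is constant, and along it $q(\cdot-z_1)$ is a monic quadratic. Hence the set $|q(\cdot-z_1)|\lesssim\omega$ has area $O(\omega^{1/2})$ in a bounded part of $\Pi$. It follows that the spheres $z$ in question are covered by $O(\omega^{-3/2})$ balls of radius $\omega$, and have mass $O(\omega^{1/4})$. This proves \eqref{tang}.

Now let $n\ge3$ be arbitrary, and let $4|y|\le2\theta\le\tau$ be small. We estimate the contributions to $|k(y)-k(0)|$.
\begin{itemize}
\item The pairs with $d\le\tau$ contribute $O(|\nu|\tau^{3/4})$.
\item The other pairs in $\mathcal T$ contribute $O(|\nu|\tau^{2-n}\theta^{1/24})$. This follows from \eqref{tang} if $n=3$, and from the vanishing of $\Gamma$ at tangency if $n\ge4$.
\item The remaining pairs contribute $O(|\nu||y|(\tau\theta)^{-C})$, by differentiating $\Gamma$.
\end{itemize}
Taking $\theta$ to be a small power of $|y|$, and $\tau$ a small power of $\theta$, completes the proof.
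\end{proof}

Let $Q$ be a unit cube, and let $\zeta_Q$ be a standard smooth cutoff, equal to $1$ on $B'_Q$ and supported in $B_Q$. Testing a bounded Borel function $\pm g$ against $\mu_\nu$, we obtain
\begin{equation}\label{trace}
\cont_Q\{x;\ |\sigma_{x,r}(g)|>\tau\text{ for some sphere $(x,r)$ of }Q\}\lesssim\tau^{-2}\|\zeta_Qg\|_{H^{-\kappa}}^2.
\end{equation}
For $g=\one_S-P_t\one_S$ and $\tau=t^{\kappa/4}$, the right side is $O(t^{\kappa/2})$. Summing over $t=4^{-j}$ and rescaling, we find that, for $p$ outside an $\HH^\alpha$-null set,
\begin{equation}\label{conv}
\lim_{j\to\infty}\sigma_{p,r}(P_{4^{-j}}\one_S)=\sigma_{p,r}(S)\qquad\text{for every }r>0.
\end{equation}

\begin{lemma}\label{pack}
Let $y_Q(\tau)$ be $\cont_Q$ of the set of centers of those spheres $z$ of $Q$ for which $\sigma_z(S)$ differs by more than $\tau$ from $\lambda(S|Q)$ or from $\lambda(S|B_Q)$. Then, uniformly in $S$,
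\[ \|y(\tau)\|_*\le C(\tau),\qquad\lim_{a\to0}\|\min(y(\tau),a)\|_*=0. \]
\end{lemma}

\begin{proof}
Fix a dyadic cube $D$ and put $f=\one_{S\cap2B_D}$. Let $g_\ell$ be a smooth mollification of $f$ at scale $h\ell$, where $h$ is small compared with $\tau$. Call a cube $Q\subset D$ of side $\ell$ {\em active} if the oscillation of $g_\ell$ on $B_Q$ exceeds $\tau/4$.

For an active cube, $\ell^2\int_{2B_Q}|\nabla g_\ell|^2\ge c(h,\tau)|Q|$, because the second derivatives of $g_\ell$ are $O((h\ell)^{-2})$. By Plancherel's theorem, $\sum_\ell\ell^2\|\nabla g_\ell\|_2^2\le C(h)|D|$. So the active cubes have total volume at most $C(h,\tau)|D|$.

The means of $f$ and $g_\ell$ over $Q$, or over $B_Q$, differ by $O(h)$. Hence, in an inactive cube, the spheres in question satisfy $|\sigma_z(f-g_\ell)|>\tau/2$. We apply \eqref{trace} at each scale, together with the standard inequality $\sum\|\zeta_Qg\|_{H^{-\kappa}}^2\lesssim\|g\|_{H^{-\kappa}}^2$, summed over unit cubes. This gives
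\[
\sum_{Q\text{ inactive}}y_Q(\tau)|Q|\lesssim\tau^{-2}\int|\hat f(\xi)|^2\sum_\ell\frac{\min(1,h\ell|\xi|)^2}{(1+\ell|\xi|)^{2\kappa}}\,d\xi\lesssim\tau^{-2}h^{2\kappa}|D|.
\]
Thus $\|\min(y(\tau),a)\|_*\le aC(h,\tau)+C\tau^{-2}h^{2\kappa}$. Since $y_Q\lesssim1$, both assertions follow.
\end{proof}

\begin{definition}
Points of $S$ are {\em black}, and all other points are {\em white}. Given $\delta$, a sphere $z$ is {\em black} if $\sigma_z(S)\ge1-\delta$, and {\em white} if $\sigma_z(S)\le\delta$. Two spheres {\em $\theta$-cross} if
\[ |r-r'|+\theta\le|x-x'|\le r+r'-\theta. \]
\end{definition}

\begin{lemma}\label{cross}
Given $\theta>0$, the following holds for all $\delta\le\delta(n,\eps,\theta)$. Let $\nu,\nu'$ be admissible measures of mass at least $\theta$, belonging to cubes with sides in $[\theta,1]$. If $\nu$ is carried by white spheres and $\nu'$ by black ones, then it is impossible that $\nu\times\nu'$-almost all pairs $\theta$-cross.
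\end{lemma}

\begin{proof}
If they do, the formula for $\Gamma$ bounds the cross-correlation of $\mu_\nu$ and $\mu_{\nu'}$ from below near the origin. This function is continuous, so $\int\mu_\nu\mu_{\nu'}\ge c(\theta)$.

By Lemma \ref{smooth} and Sobolev embedding, both densities have norm at most $C(\theta)$ in some $L^q$ with $q>2$. Their integrals over $S$ and $\R^n\setminus S$, respectively, are $O(\delta)$. By interpolation,
\[ \|\mu_\nu\|_{L^2(S)}+\|\mu_{\nu'}\|_{L^2(\R^n\setminus S)}\le C(\theta)\delta^c. \]
Hence $\int\mu_\nu\mu_{\nu'}\le C(\theta)\delta^c$, a contradiction for small $\delta$.
\end{proof}

\section{The main result}

Theorem \ref{main} is the combination of Propositions \ref{high} and \ref{fixed} below. In both proofs we dilate $S$ so that it has a balanced $1$-weight as in Remark \ref{start}.

In high dimensions we compare spheres with Gaussians. Comparison with a semigroup is familiar from dimension-free maximal inequalities \cite{Bo}.

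\begin{prop}\label{high}
If $n\ge n_0(\eps)$, then $\dim_HE_{c_\eps/2}(S)\ge n-1-\eps$ for every nontrivial $S\subset\R^n$.
\end{prop}

\begin{proof}
In this proof, implied constants are absolute. Take $F=S$, and put
\[ T_rv(x)=\sigma_{x,r\sqrt n}(v)-P_{r^2}v(x). \]
Let $\gamma$ be the standard Gaussian density on $\R$. Let $\gamma_n$ be the density of one coordinate on the sphere of radius $\sqrt n$, a multiple of $(1-s^2/n)_+^{(n-3)/2}$. With $g=\gamma_n-\gamma$, dominated convergence gives
\[ \beta_n:=\int e^{2|s|}(|g|+|g'|+|g''|)\,ds\to0\qquad(n\to\infty). \]

Fix a $1$-weight $w$, and let $\|\cdot\|$ be the norm of $L^2(w)$. For $v$ bounded with all its derivatives, let $U(s)=\cos(s\sqrt{-\Delta})v$. The weighted energy $\mathcal E=\|U_s\|^2+\|\nabla U\|^2$ satisfies $|\mathcal E'|=2|\int U_s\nabla U\cdot\nabla w|\le\mathcal E$. Hence
\[ \|U_s\|\le e^{|s|/2}\|\nabla v\|. \]
Write $g_{(r)}(s)=g(s/r)/r$. Comparing Fourier multipliers, we have
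\[
T_rv=\int g_{(r)}U\,ds,\qquad T_r\Delta P_tv=-\int(g_{(r)}*\gamma_{(\sqrt t)})'\,U_s\,ds.
\]
In the second formula we may differentiate $g_{(r)}$. Since $\int g=0$, we may instead replace $g_{(r)}$ by its primitive and differentiate the Gaussian twice. In the first formula we integrate by parts. For $r\le2$ and $t\le1$, this gives
\begin{equation}\label{wave}
\|T_rv\|\lesssim\beta_nr\|\nabla v\|,\qquad\|T_r\Delta P_tv\|\lesssim\beta_n\min(1/r,\,r/t)\|\nabla v\|.
\end{equation}
The same bounds hold for $r\partial_rT_r$, which corresponds to $-(sg)'$ in place of $g$.

Let $T_k^*v=\sup\{|T_rv|;\ \ell_k\le r\le2\ell_k\}$, so that $T_k^*v\le|T_{\ell_k}v|+\int_{\ell_k}^{2\ell_k}|\partial_rT_rv|\,dr$. For $j\ge1$, put
\[
v_j=u_{\ell_j^2}-u_{4\ell_j^2}=-\frac12\int_{\ell_j^2}^{4\ell_j^2}\Delta P_{t/2}u_{t/2}\,dt,\qquad e_j^2=\int_{\ell_j^2}^{4\ell_j^2}\|\nabla u_{t/2}\|^2dt.
\]
By \eqref{energy} we have $\sum e_j^2\lesssim1$, and by \eqref{wave},
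\[ \|T_k^*v_j\|\lesssim\beta_n2^{-|j-k|}e_j,\qquad\|T_k^*u_1\|\lesssim\beta_n2^{-k}. \]
Set $\Phi_{k0}=T_k^*u_{\ell_k^2}=T_k^*(u_1+v_1+\dots+v_k)$, and $\Phi_{ki}=T_k^*v_{k+i}$ for $i\ge1$. The last estimates and scaling show that, for every $\ell_m$-weight $w$,
\[ \sum_{k\ge m}\int\Phi_{ki}^2\,w\lesssim\beta_n^24^{-i}. \]

The function $\Phi_{ki}$ is $3/\ell_{k+i}$-Lipschitz. Let $\tau_i=c_\eps/(8(i+1)^2)$, and let $d_i$ be the least integer with $3K2^{-d_i}\le\tau_i$. Define $B_{k,k+i+d_i}=\{\Phi_{ki}>\tau_i\}$, and let the other $B_{kj}$ be empty. The sum in \eqref{small} is at most
\[ C\beta_n^2\sum_i2^{(1+\eps)(i+d_i)}4^{-i}\tau_i^{-2}\le C(\eps)\beta_n^2, \]
which is less than $\eta$ for large $n$.

A point $p$ given by Proposition \ref{engine} then has $\Phi_{ki}(p)\le2\tau_i$ for all $k,i$. Summing over $i$, we get, for $r<1$ and all large $j$,
\[ \big|\sigma_{p,r\sqrt n}(u_{\ell_j^2})-u_{r^2+\ell_j^2}(p)\big|\le c_\eps/2. \]
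By (i) and \eqref{conv}, all these points except an $\HH^\alpha$-null set belong to $E_{c_\eps/2}(S)$.
\end{proof}

In a fixed dimension this comparison is useless, because black and white spheres may be abundant. We fill in such spheres with their own color, and apply Corollary \ref{avoid} to the repainted set. Lemma \ref{cross} will ensure that the repainting creates little new boundary. It plays the role of the observation in \cite[\S4]{Sz} that black and white components are nested or disjoint.

\begin{prop}\label{fixed}
For every $n\ge3$ there is a $\delta=\delta(n,\eps)>0$ such that $\dim_HE_\delta(S)\ge n-1-\eps$ for every nontrivial $S\subset\R^n$.
\end{prop}

\begin{proof}
We may assume $\eps<\kappa$. We choose small constants
\[ a_1,\quad b,\quad a_2,\quad h,\quad a_3,\quad\delta \]
in this order, each in terms of $n,\eps$ and its predecessors. Only cubes of side at most $\ell_*\le1$ are considered. The dyadic number $\ell_*$ is the only parameter that depends on $S$.

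\smallskip
{\em Step 1: marked pairs.}
Consider a pair consisting of a cube $Q$ and a color. Let $X$ be the set of centers of the spheres of $Q$ having this color. The pair is {\em saturated} if the color has relative measure greater than $1-b$ in $B_Q$. An unsaturated pair is {\em marked} if
\begin{itemize}
\item $\cont_Q(X)\ge a_1$, or
\item $\cont_Q(X)\ge a_2$ and the color fills more than half of $Q$.
\end{itemize}
For a pair which is neither saturated nor marked,
\begin{equation}\label{unmarked}
\cont_Q(X)\le\min(y_Q(1/4),a_1)+\min(y_Q(b/2),a_2).
\end{equation}
A marked pair has $y_Q(b/2)\ge a_2$. So, by Lemma \ref{pack},
\begin{equation}\label{carl}
\|\one_{\{Q\text{ belongs to a marked pair}\}}\|_*\le C(b)/a_2.
\end{equation}
Moreover,
\begin{equation}\label{mass}
\text{the color of a marked pair has relative measure $\gtrsim a_1$ in $B'_Q$.}
\end{equation}
In the second case this is obvious. In the first, it follows from \eqref{trace} applied to the indicator of that color in $B'_Q$.

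For each marked pair, fix an admissible measure $\nu$ with $|\nu|\gtrsim a_2$ on the spheres of its color. Divide the spheres of $Q$ into $O(h^{-n-1})$ cells, so that $|x-x'|+|r-r'|\le h\ell$ within each cell. Call a cell {\em heavy} if its $\nu$-mass is at least $h^{n+2}$. Call a sphere of the given color {\em solid} if it lies in a heavy cell. The spheres that are not solid have mass $O(h)$.

\smallskip
{\em Step 2: choosing spheres.}
In this step, implied constants may also depend on $a_1$ and $a_2$. Let $N_\rho(z)$ be the closed $\rho$-neighborhood of the sphere $z$. We shall choose one solid sphere for each marked pair. The open balls they bound are the {\em chosen balls}, and inherit their colors.

For a chosen sphere $z$, let $U_z$ consist of all points of the opposite color, together with all chosen balls of the opposite color whose radius is at most that of $z$. We claim that the choice can be made so that
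\begin{equation}\label{leak}
|U_z\cap N_{2h\ell}(z)|\lesssim h^{1+\kappa}\ell^n,
\end{equation}
where $\ell$ is the side of the cube of $z$.

Consider a marked pair, say white, and rescale to $\ell=1$. For fixed $C$, the indicator of $N_{Ch}(z)$ is at most $O(h)$ times the average of the translates of $\sigma_z$ by vectors of length at most $2Ch$. So Lemma \ref{smooth} gives, for every Borel set $A$,
\begin{equation}\label{avg}
\int|A\cap N_{Ch}(z)|\,d\nu(z)\lesssim h\big(\mu_\nu(A)+h^\kappa\big).
\end{equation}
Let $W$ be the union of $S$ and of the open balls bounded by {\em all} solid black spheres of cubes with side $\ell'\le1/2$. We show that
\begin{equation}\label{W}
\int|W\cap N_{2h}(z)|\,d\nu(z)\lesssim h^{1+\kappa}.
\end{equation}

For the part $S$, this follows from \eqref{avg} and $\mu_\nu(S)\lesssim\delta$. By \eqref{mass} and Vitali's covering lemma, the balls with $\ell'\le h$ cover a part of $N_{2h}(z)$ of measure $O(|S\cap N_{8Rh}(z)|)$. Thus \eqref{avg} handles these as well.

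For the balls with $h<\ell'\le1/2$, reduce each radius by $2h$, and let $W_0$ be the union of the reduced balls. Each point of an original ball is within $3h$ of the center of a ball of radius $h$ contained in $W_0$. Hence the original balls cover a part of $N_{2h}(z)$ of measure $O(|W_0\cap N_{6h}(z)|)$.

A sphere of our unit cube is larger than all spheres of these smaller cubes. If it meets $W_0$, it therefore $h$-crosses every sphere of some heavy black cell. At most $C(h)$ cells can occur in this way. Applying Lemma \ref{cross} to each, we see that, for small $\delta$, the spheres meeting $W_0$ have $\nu$-mass at most $h$. So $\mu_\nu(W_0)\le h$, and \eqref{W} follows from \eqref{avg}.

By Markov's inequality, at least half of the mass of $\nu$ consists of solid spheres with $|W\cap N_{2h}(z)|\lesssim h^{1+\kappa}$. Go through the marked pairs one at a time and choose such a sphere for each. In doing so, keep the centers chosen for cubes of equal side $\ell$ at least $\sqrt h\,\ell$ apart. By admissibility, this excludes only mass $O(h^{\alpha/2})$.

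To prove \eqref{leak}, again with $\ell=1$, it remains to consider the $O(1)$ nearby chosen black spheres $(x',r')$ of unit cubes with $r'\le r$, where $z=(x,r)$. Both spheres are solid, so by Lemma \ref{cross} they do not $3h$-cross. With $d=|x-x'|\ge\sqrt h$, this means that
\[ d>r+r'-3h\qquad\text{or}\qquad d<r-r'+3h. \]
Let $y\in B(x',r')\cap N_{2h}(z)$ and $\rho=|y-x|$. In both cases $|\rho-d|\ge r'-5h$. The angle $\varphi$ between $y-x$ and $x'-x$ thus satisfies
\[ 2\rho d(1-\cos\varphi)=|y-x'|^2-(\rho-d)^2\lesssim h, \]
so $\varphi\lesssim h^{1/4}$. These points $y$ have measure $O(h^{1+(n-1)/4})=O(h^{3/2})$. This proves \eqref{leak}.

\smallskip
{\em Step 3: repainting.}
Order the chosen balls by decreasing radius, breaking ties by a fixed enumeration. Their radii are bounded, and those above any given radius form a locally finite family. Give each point the color of the first chosen ball containing it. A point in no chosen ball keeps its color. Let $F$ be the new black set.

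By \eqref{mass}, a density point of $S$ or of its complement keeps its color once $\ell_*$ is small. Hence $\one_F\to\one_S$ almost everywhere as $\ell_*\to0$. We fix $\ell_*$ so small that the weight from Remark \ref{start} is balanced for $F$.

We apply Corollary \ref{avoid} to $F$, forbidding three kinds of sets.

(1) The sets $X$ of the pairs that are neither saturated nor marked. By \eqref{unmarked} and Lemma \ref{pack}, their contents have norm $\|\cdot\|_*$ at most $\eta'/3$, if $a_1$ is small and $a_2$ is small in terms of $b$.

(2) For each chosen sphere $z$, belonging to a cube $Q$ of side $\ell$, the set
\[ L_z=\{x\in N_{h\ell}(z);\ \lambda(U_z|B(x,h\ell))\ge c'\}. \]
By \eqref{leak}, it is covered by $C(a_1,a_2)h^{1+\kappa-n}$ balls of radius $2h\ell$. So $\cont_Q(L_z)\le C(a_1,a_2)h^{\kappa-\eps}$. By \eqref{carl}, these contents have norm at most $\eta'/3$ if $h$ is small.

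(3) The set $X$ of a pair whose cube $Q$ has side $\ell$, whenever a chosen sphere of the opposite color passes within $\ell$ of $Q$ and belongs to a cube of side $\ell'$ with $h\ell'\le\ell\le\ell'/2$.

In this situation every sphere of $Q$ $\ell$-crosses every sphere in the heavy cell of the chosen one. Lemma \ref{cross}, rescaled to $\ell'=1$, gives $\cont_Q(X)\le a_3$ for small $\delta$. Inside a dyadic cube $D$, the cubes $Q$ of this kind have total volume at most $C(b,a_2,h)|D|$. Indeed, those with $\ell'$ at most the side of $D$ are controlled by \eqref{carl}, and the others lie in $O(\log(1/h))$ generations. So these contents also have norm at most $\eta'/3$ if $a_3$ is small.

\smallskip
{\em Step 4: conclusion.}
Let $p$ satisfy \eqref{ball} and avoid all the forbidden sets. We first show that
\begin{equation}\label{far}
\dist(p,B)>h\ell\quad\text{for every chosen ball $B$ of a cube of side $\ell$.}
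\end{equation}
Otherwise, take the first ball $B$ for which this fails. Say it is white, with boundary $z$. Earlier balls belong to cubes of side at least $\ell$, so they miss $B(p,h\ell)$. Therefore
\[ F\cap B(p,h\ell)\subset U_z\setminus B. \]
By \eqref{ball}, the ball $B(p,h\ell)$ is not contained in $B$, and $U_z$ has relative measure at least $c'$ in it. Thus $p\in L_z$, which is forbidden.

Now suppose that $p$ is the center of a white sphere of a cube $Q$ of side $\ell\le\ell_*$; the black case is symmetric. The pair formed by $Q$ and white is not marked, by \eqref{far}, since a chosen ball contains its cube. By (1), it must be saturated.

Consider a chosen black ball meeting $B(p,\ell)$, and let its cube $Q'$ have side $\ell'$. By \eqref{far}, its boundary passes within $\ell$ of $p$, and $h\ell'<\ell$. By (3), we must have $\ell'\le\ell$, and then $B'_{Q'}\subset B_Q$. Now \eqref{mass} and Vitali's lemma give
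\[ |F\cap B(p,\ell)|\le Ca_1^{-1}|S\cap B_Q|\le Ca_1^{-1}b\,|B_Q|, \]
with $C$ depending only on $n$ and $\eps$. If $b$ is small in terms of $a_1$, this contradicts \eqref{ball}.

Consequently $\delta<\sigma_{p,r}(S)<1-\delta$ for all $r<2R\ell_*$. By Corollary \ref{avoid}, such points $p$ do not form an $\HH^\alpha$-null set. This proves the Proposition, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}\label{last}
Let $\delta_n$ be the supremum of the $\delta\ge0$ for which $\mathcal S_n(\delta)$ holds. We have shown that $\delta_1=\delta_2=0$ and $\inf_{n\ge3}\delta_n>0$. By \eqref{arch} and Kurka's theorem, $\delta_3\le0.268486\ldots$. Our proof gives no useful numerical lower bound, and we have not determined $\delta_n$ for any $n\ge3$.
\end{remark}

\end{document}
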